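\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs,tikz}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\orN}{\overrightarrow{N}}

\begin{document}

\title{The Exact Time Price of Orientation and the Approximability of Quickest Contraflows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The quickest contraflow problem asks for directions of the lanes of a road network under which given supplies reach given demands as early as possible. It is a basic model of lane reversal in evacuation planning. The problem was known to be hard to approximate within a factor below $2$, and orienting a network with $n$ nodes was known to slow it down by a factor of $\Omega(n)$ in the worst case.

We determine this \emph{time price of orientation} exactly. With $k$ terminals it is $k-1$, however they are divided into sources and sinks, and an orientation within this bound can be computed in polynomial time. The resulting approximation algorithm is essentially best possible: even with a single sink, it is NP-hard to beat $(k-2)/5$ for fixed $k$, and $n^{1-\eps}$ in general. For evacuating $B$ units to one sink, both the price and the approximation threshold are $\Theta(\log B/\log\log B)$. For a fixed time horizon $T$, we answer a question of Arulselvan, Gro\ss\ and Skutella by showing that their fixed points are PPAD-hard to approximate, and we give an $O(\log T)$-approximation of the flow value that does not need them.
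\end{abstract}

\section{Introduction}

The theory of one-way streets begins with Robbins~\cite{Robbins}, who characterized the road networks that can be oriented without disconnecting any pair of places. In an evacuation, staying connected is not enough. Lanes are reversed in order to save time, and the planner needs to know which directions to choose and how long the evacuation will then take. This is known as the \emph{contraflow} problem~\cite{KSM,Rebennack}; see~\cite{DPD} for a survey.

The standard model is that of \emph{flows over time}, due to Ford and Fulkerson~\cite{FF}. Edges have capacities and transit times, and supplies at the sources have to be moved to demands at the sinks. Once the directions are fixed, the algorithm of Hoppe and Tardos~\cite{HT} computes the minimum time needed. With one source and one sink the directions are easy to choose as well, because some optimal flow uses each edge in one direction only~\cite{FF}. With more terminals, choosing them is NP-hard~\cite{KSM,Rebennack}.

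Arulselvan, Gro\ss\ and Skutella~\cite{AGS} introduced the \emph{price of orientation}, which compares the best orientation with the undirected network. For a fixed time horizon they proved that one third of the flow can always be kept, and that this is tight. Their proof uses Brouwer's theorem, and they asked whether the fixed point, or a good approximation of it, can be found efficiently. They also showed how to send half of the flow in twice the time. An evacuation, however, has to deliver \emph{all} of the flow. For this case they gave two lower bounds: the time can grow by a factor of $(n-1)/4$, and the best orientation cannot be approximated within a factor below $2$ unless $P=NP$. We are not aware of any earlier upper bound on the time price, or of any approximation guarantee for quickest contraflows in general networks whose edges must be oriented as a whole.

\paragraph{\textbf{Our Contribution.}}
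In Section~\ref{sec:price} we prove our main result. \emph{The time price of orientation for networks with $k$ terminals is exactly $k-1$, and an orientation within this bound can be found in polynomial time.} The bound is tight for every number of sources and every number of sinks. Its case $k=2$ is the result of Ford and Fulkerson.

The proof arranges the terminals on a line by the node potentials of a static minimum cost flow. A long stretch of this line without terminals yields a cut over time that is too small for the undirected network. Hence all flow paths are short, except possibly those between the two outermost terminals, and a binary search corrects the flow rate for that one pair. For a single sink, the same cuts give a price of $O(\log B/\log\log B)$, where $B$ is the total supply.

In Section~\ref{sec:hard} we show that no efficient algorithm does substantially better, even when it is compared only with the best orientation. This raises the known hardness factor from $2$ to $n^{1-\eps}$. Table~\ref{tab} summarizes these results.

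\begin{table}[ht]
\centering
\begin{tabular}{l@{\hspace{5mm}}c@{\hspace{5mm}}c@{\hspace{5mm}}c}
\toprule
Networks & Time price & Approximation & NP-hard below\\
\midrule
$n$ nodes, known~\cite{AGS} & $\Omega(n)$ & -- & $2$\\
\midrule
$k$ terminals & $k-1$ & $k-1$ & $(k-2)/5$\\
$n$ nodes & $\Theta(n)$ & $n-1$ & $n^{1-\eps}$\\
one sink, supply $B$ & $\Theta\bigl(\frac{\log B}{\log\log B}\bigr)$ & $O\bigl(\frac{\log B}{\log\log B}\bigr)$ & $\Omega\bigl(\frac{\log B}{\log\log B}\bigr)$\\
\bottomrule
\end{tabular}\\[1.5mm]
\caption{Results for quickest contraflows (Theorems~\ref{thm:main}, \ref{thm:lower}, \ref{thm:evac} and~\ref{thm:hard}).\label{tab}}
\end{table}

We also treat a fixed time horizon $T$. The question of~\cite{AGS} has a negative answer unless PPAD problems are solvable in polynomial time: the capacities delivered by their fixed point are PPAD-hard to find, even if all balances may be missed by a factor of $2$ (Theorem~\ref{thm:ppad}). Submodular function minimization nevertheless gives an orientation that loses a factor of only $2\lceil\log_2T\rceil+1$ in flow value (Theorem~\ref{thm:value}). Whether some other method achieves a constant factor for the flow value remains open.

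\section{Preliminaries}

\paragraph{Networks and Orientations.}
We use the model of~\cite{AGS} with integral data. A network $N=(G,u,b,\tau)$ has $n$ nodes, capacities $u_e>0$, transit times (or lengths) $\tau_e\ge0$, and balances $b_v$ that sum to zero. Parallel edges are allowed. The \emph{sources} $S^+$ and the \emph{sinks} $S^-$ are the nodes of positive and of negative balance. Together they form the set $S$ of \emph{terminals}. We write $k:=|S|$, $B:=b(S^+)>0$ and $U:=\sum_eu_e$. An \emph{orientation} $\orN$ of an undirected network gives every edge one direction and keeps all other data.

\paragraph{Flows over Time.}
Flow enters an edge $e$ at a rate of at most $u_e$ and leaves it $\tau_e$ time units later. It may wait at nodes. An undirected edge can be entered from both ends, and $u_e$ then bounds the sum of the two rates. No terminal $v$ may send or absorb more than $|b_v|$. The \emph{value} of a flow over time is the amount absorbed by the sinks within the time horizon.

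All flows over time that we construct have a simple form. A \emph{path flow} assigns rates $x_P>0$ to some simple source-sink paths $P$ so that the total rate on each edge $e$ is at most $u_e$. A \emph{schedule} is a path flow together with durations $d_P\ge0$. It feeds $P$ at rate $x_P$ during $[0,d_P)$, and so moves $x_Pd_P$ units along $P$ by time $d_P+\tau(P)$. If no edge is used in both directions, the schedule is a flow over time in an orientation.

\paragraph{Quickest Flows.}
For a directed or undirected network $N$, let $T(N)$ be the least time in which all balances can be met. We assume that it is finite for the undirected input. The \emph{quickest contraflow problem} asks for an orientation that minimizes $T(\orN)$. Clearly $T(\orN)\ge T(N)$.

For $X\subseteq S$, let $o^\theta(X)$ be the largest amount that can be sent from $S^+\cap X$ to $S^-\setminus X$ in time $\theta$ if the balances are ignored. By~\cite{FF},
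\begin{equation}\label{eq:ff}
o^\theta(X)=\max\sum_Px_P\,(\theta-\tau(P)),
\end{equation}
where the maximum ranges over path flows from $S^+\cap X$ to $S^-\setminus X$ and is attained with integral rates. The function $o^\theta$ is submodular, $T(N)$ can be computed in polynomial time, and Klinz's criterion states that
\begin{equation}\label{eq:klinz}
T(N)\le\theta\iff b(X)\le o^\theta(X)\text{ for all }X\subseteq S;
\end{equation}
see~\cite{HT}, and~\cite{FT,Skutella} for continuous time. These facts cover undirected networks, since an undirected edge can be replaced by a directed gadget~\cite{AGS}.

\paragraph{Static Flows and Potentials.}
A \emph{static flow} $x$ sends at most $u_e$ along each undirected edge $e$, in one of the two directions. Its cost is $\tau(x):=\sum_e\tau_e|x_e|$. It is a \emph{$\beta$-flow} if the net outflow of each node $v$ is $\beta_v$. For $\theta\ge T(N)$ there is a $(b/\theta)$-flow: divide by $\theta$ the net amounts that a quickest flow sends through the edges. This kind of averaging is used by Fleischer and Skutella~\cite{FS} and in~\cite{AGS}.

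For a \emph{potential} $\pi\colon V(G)\to\R$ and an edge $e=\{v,w\}$, define
\[
y_e:=\max\{0,|\pi_v-\pi_w|-\tau_e\},\qquad C(\pi):=\sum_eu_ey_e .
\]
Every $\beta$-flow satisfies
\begin{equation}\label{eq:dual}
\tau(x)\ \ge\ -\sum_v\beta_v\pi_v-C(\pi).
\end{equation}
We say that $\pi$ \emph{certifies} $x$ if equality holds. By linear programming duality, the certified flows are exactly the $\beta$-flows of minimum cost. They all have the same convex set of certifying potentials. If $\pi$ certifies $x$, then every edge with $y_e>0$ is saturated, and flow passes $e$ from $v$ to $w$ only if $\pi_w-\pi_v\ge\tau_e$.

We always take minimum cost flows to be acyclic and decompose them into a path flow that uses the edges in the same directions. The potential never decreases along such a path $P$. If $P$ runs from $v$ to $w$, then
\begin{equation}\label{eq:path}
0\le y(P):=\sum_{e\in P}y_e=\pi_w-\pi_v-\tau(P).
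\end{equation}

Potentials also describe cuts over time (see~\cite{Skutella}). Suppose that $\pi$ equals $\alpha$ on $S^+\cap X$ and $\alpha+\theta$ on $S^-\setminus X$. Every path $Q$ between these two sets has $\theta-\tau(Q)\le\sum_{e\in Q}y_e$, so~\eqref{eq:ff} gives
\begin{equation}\label{eq:cut}
o^\theta(X)\le C(\pi).
\end{equation}

\section{The Price of Orientation}\label{sec:price}

Our bounds on the time price rest on one observation. Every interval of potential values defines a cut over time, and only the flow paths that meet the interval contribute to its capacity.

\begin{lemma}\label{lem:window}
Let $\pi$ certify a static flow with path decomposition $(x_P)$. Let $\alpha\in\R$ and $\theta>0$ be such that no sink has its potential in $(\alpha,\alpha+\theta)$, and let $X:=\{v\in S:\pi_v\le\alpha\}$. Then
\[
o^\theta(X)\le\sum_Px_P\min\{\theta,y(P)\},
\]
where the sum ranges over the paths that start at a potential below $\alpha+\theta$ and end at a potential above $\alpha$.
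\end{lemma}

\begin{proof}
Let $\hat\pi_v$ be the point of $[\alpha,\alpha+\theta]$ closest to $\pi_v$, and let $\hat y$ be the edge values of $\hat\pi$. Then $\hat y\le y$, so the edges with $\hat y_e>0$ are saturated. By~\eqref{eq:cut},
\[
o^\theta(X)\le\sum_eu_e\hat y_e=\sum_Px_P\,\hat y(P).
\]
We have $\hat y(P)\le y(P)$. Moreover, $\hat y(P)$ is at most the increase of $\hat\pi$ along $P$. This increase is at most $\theta$, and it is zero for the paths omitted from the sum. \qed
\end{proof}

\subsection{Price in Terms of the Time Horizon}

We first bound the time price from above, and then show that the bound cannot be lowered.

\begin{theorem}\label{thm:main}
Every undirected network $N$ with $k$ terminals has an orientation $\orN$ with $T(\orN)\le(k-1)\,T(N)$, and such an orientation can be computed in polynomial time. In particular, the quickest contraflow problem has a $(k-1)$-approximation algorithm.
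\end{theorem}

\begin{proof}
The plan is to repeat a static minimum cost flow for about $T(N)$ time units. We will see that only the paths between one pair of terminals can finish late. We stop these paths early and raise the rate between the pair to make up for the loss.

\paragraph{Perturbing the data.}
Let $N'$ be $N$, or an orientation with finite $T(N')$. By~\eqref{eq:klinz} and continuity, $o^{T(N')}(X)=b(X)>0$ holds in $N'$ for some $X$. An integral maximizer in~\eqref{eq:ff} gives $T(N')=(b(X)+\sum_Px_P\tau(P))/\sum_Px_P$. This is a fraction with denominator at most $U$. It therefore suffices to find an orientation with $T(\orN)<(k-1)T(N)+1/U^2$. Put
\[
\eta:=\frac1{knU^2},\qquad T:=T(N)+n\eta,\qquad H:=(k-1)T .
\]
Then $H<(k-1)T(N)+1/U^2$. For the rest of the proof we add $\eta$ to every transit time, and we look for a schedule that meets $b$ by time $H$. It will also do so with the original transit times.

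All transit times are now positive. A simple path has fewer than $n$ edges, so \eqref{eq:ff} and~\eqref{eq:klinz} show that the perturbed network satisfies
\begin{equation}\label{eq:strict}
o^T(X)>b(X)\qquad\text{whenever }b(X)>0 .
\end{equation}

\paragraph{Bounding the gaps between terminals.}
Call a path \emph{long} if $\tau(P)>H-T=(k-2)T$. Given a potential, a \emph{gap} is the interval between two consecutive distinct potential values of terminals. There are at most $k-1$ gaps.

\begin{lemma}\label{lem:gap}
Let $\pi$ certify a static flow, and give its paths durations $d_P\ge\min\{T,y(P)\}$.
\begin{enumerate}
\item[(a)] Let $X$ be the set of terminals at or below the lower end of a gap of length at least $T$. If $b(X)>0$, the schedule moves more than $b(X)$ units out of $X$.
\item[(b)] Suppose that the schedule meets $b$ exactly and has a long path $P$ from $v$ to $w$ with $d_P>0$. Then $\pi_w-\pi_v<H$, and all long paths run from $v$ to $w$.
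\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:window} with $\theta=T$ at the lower end of the gap. The sum ranges over the paths from $X$ to $S\setminus X$, and each term is at most $x_Pd_P$. The claim follows from~\eqref{eq:strict}.

For (b), take a gap between $\pi_v$ and $\pi_w$, and define $X$ as in (a). No path leads from $S\setminus X$ to $X$. So exactly $b(X)$ units are moved out of $X$, and $b(X)\ge x_Pd_P>0$. By (a), the gap is shorter than $T$. Since $\pi_w-\pi_v\ge\tau(P)>(k-2)T$, there must be $k-1$ gaps between $\pi_v$ and $\pi_w$. Thus all gaps are shorter than $T$, the terminals have distinct potentials, $v$ is the lowest terminal and $w$ is the highest. Any other pair of terminals is separated by at most $k-2$ gaps, so by~\eqref{eq:path} no long path joins it. \qed
\end{proof}

Compute a minimum cost $(b/T)$-flow $x^0$ with a certifying potential $\pi^0$, and give all its paths the duration $T$. This schedule meets $b$. If it has no long path, it finishes by time $H$ and we are done. Otherwise, by Lemma~\ref{lem:gap}(b), all long paths join one source $s$ to one sink $t$, and $\pi^0_t-\pi^0_s<H$.

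\paragraph{Raising the rate of one pair.}
For $\lambda\ge0$, let $\beta^\lambda$ arise from $b/T$ by adding $\lambda$ at $s$ and subtracting $\lambda$ at $t$. Let $Z(\lambda)$ be the minimum cost of a $\beta^\lambda$-flow. Given a path decomposition of such a minimum cost flow, we now use the durations
\begin{equation}\label{eq:dur}
d_P:=\begin{cases}\min\{T,\,H-\tau(P)\}&\text{if $P$ runs from $s$ to $t$,}\\ T&\text{otherwise.}\end{cases}
\end{equation}
We define the \emph{surplus} of the decomposition as
\[
\Delta:=\lambda T-\sum_Px_P\,(T-d_P).
\]
With these durations, $s$ sends $b_s+\Delta$ units, $t$ receives $|b_t|+\Delta$ units, and all other balances are met exactly. The decomposition of $x^0$ has negative surplus. Our goal is a surplus of zero.

Let $q$ be the numerator of $T$, so that $qb/T$ is integral. Add an arc $(t,s)$ of cost $-H$ and unbounded capacity, and compute a minimum cost $(b/T)$-flow in multiples of $1/q$. The flow $\mu\le U$ on the new arc minimizes $Z(\lambda)-H\lambda$ over $\lambda\ge0$. We claim:
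\begin{enumerate}
\item[(i)] For $\lambda=\mu$, some certifying potential has $\pi_t-\pi_s=H$.
\item[(ii)] For $0\le\lambda<\mu$, every certifying potential has $\pi_t-\pi_s\le H$.
\end{enumerate}
An optimal dual solution of the extended problem is a certifying potential for $\lambda=\mu$. It has $\pi_t-\pi_s\ge H$, with equality if $\mu>0$. If $\mu=0$, a convex combination with $\pi^0$ gives equality. This proves (i). For (ii), apply~\eqref{eq:dual} to a minimum cost $\beta^\mu$-flow and use the choice of $\mu$:
\[
(\mu-\lambda)(\pi_t-\pi_s)\le Z(\mu)-Z(\lambda)\le(\mu-\lambda)H .
\]
With the potentials from (i) and (ii), equation~\eqref{eq:path} gives $0\le y(P)\le H-\tau(P)$ for all $s$-$t$-paths of the flow. So for every $\lambda\in[0,\mu]$ the durations~\eqref{eq:dur} are nonnegative, and Lemma~\ref{lem:gap} applies to them.

At $\lambda=\mu$, every decomposition of a minimum cost flow has $\Delta\ge0$. Indeed, by (i) some gap between $\pi_s$ and $\pi_t$ has length at least $H/(k-1)=T$. The corresponding set $X$ contains $s$ but not $t$, and the amount moved out of it is $b(X)+\Delta\ge0$. If $\Delta$ were negative, then $b(X)$ would be positive and larger than this amount. That contradicts Lemma~\ref{lem:gap}(a).

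\paragraph{Finding a surplus of zero.}
We have a negative surplus at $0$ and a nonnegative one at $\mu$, so $\mu>0$. Run a binary search over the multiples of $1/q$ in $[0,\mu]$. At each point, compute any minimum cost flow and any decomposition. Keep a negative surplus at the left end of the search interval and a nonnegative one at the right end; this needs no monotonicity. After $O(\log(2qU))$ steps we have decompositions for $\lambda_1$ and $\lambda_2=\lambda_1+1/q$ with surpluses $\Delta_1<0\le\Delta_2$.

The function $Z$ is affine on $[\lambda_1,\lambda_2]$. To see this, take an optimal flow for $\lambda_1$ in multiples of $1/q$. It can be augmented by up to $1/q$ along a single shortest residual $s$-$t$-path, and it stays optimal.

Choose $\kappa\in(0,1]$ with $(1-\kappa)\Delta_1+\kappa\Delta_2=0$. Multiply the rates of the two path flows by $1-\kappa$ and $\kappa$ and add them. The result is a path flow with balances $\beta^\lambda$ for $\lambda:=(1-\kappa)\lambda_1+\kappa\lambda_2>0$, and it has $\sum_Px_P\tau(P)=Z(\lambda)$. It uses no edge in both directions, since cancelling such flow would give a $\beta^\lambda$-flow of cost below $Z(\lambda)$. Hence it is a decomposition of a minimum cost $\beta^\lambda$-flow. Its surplus is zero, so its schedule meets $b$ exactly.

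\paragraph{Checking the time horizon.}
The $s$-$t$-paths finish by time $H$ because of~\eqref{eq:dur}. Since $\lambda>0$ and $\Delta=0$, one of them has $d_P<T$ and is therefore long. A long path between any other pair would have the positive duration $T$, and would thus contradict Lemma~\ref{lem:gap}(b). So all other paths finish by time $T+(H-T)=H$.

We orient the edges as this schedule uses them, and the unused edges arbitrarily. All numbers in the computation have polynomial encoding length, so the algorithm runs in polynomial time. \qed
\end{proof}

For the lower bound, we join a variant of the single-sink network of~\cite{AGS} to its mirror image.

\begin{theorem}\label{thm:lower}
For all $k^+,k^-\ge1$ and $\eps>0$ there is an undirected network $N$ with $k^+$ sources and $k^-$ sinks such that every orientation has $T(\orN)\ge(k^++k^--1-\eps)\,T(N)$.
\end{theorem}

\begin{proof}
Let $p:=k^+-1$, $r:=k^--1$, $k:=k^++k^-$, and let $K\ge k$ be an integer. The right half of $N$ contains a path $v_0,\dots,v_p=t$ whose edges have length $1$. For $i=1,\dots,p$ it has a source $s_i$ with supply $K^{2i}$, an edge $\{s_i,v_{i-1}\}$ of length $0$, and an edge $\{s_i,t\}$ of length $0$ and capacity $K^{2i-1}$. The sink $t$ has demand $1+\sum_{i=1}^pK^{2i}$. The left half is built in the same way with $r$ in place of $p$ and with all balances negated. We mark its nodes by primes, so $t'$ is a source and the $s'_i$ are sinks. An edge $\{v_0',v_0\}$ of length $1$ joins the two halves. All capacities not yet specified are $KB$. See Fig.~\ref{fig}.

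\begin{figure}[ht]
\centering
\begin{tikzpicture}[nd/.style={draw,circle,minimum size=7mm,inner sep=0pt}]
\node[nd] (a) at (0,0) {$t'$}; \node[nd] (b) at (2,0) {$v_0'$};
\node[nd] (c) at (4,0) {$v_0$}; \node[nd] (d) at (6,0) {$v_1$};
\node[nd] (e) at (8.5,0) {$t$};
\node[nd] (f) at (2,-1.2) {$s_1'$}; \node[nd] (g) at (4,-1.2) {$s_1$};
\node[nd] (h) at (6,-1.2) {$s_2$};
\draw[thick] (a)--node[above]{$\tau=1$}(b) (b)--node[above]{$\tau=1$}(c)
 (c)--node[above]{$\tau=1$}(d) (d)--node[above]{$\tau=1$}(e)
 (f)--(b) (g)--(c) (h)--(d);
\draw[dashed] (f)--node[below left]{$u=K$}(a);
\draw[dashed] (h)--node[below,sloped]{$u=K^3$}(e);
\draw[dashed] (g)--(4,-1.9)-|node[right]{$u=K$}(e);
\end{tikzpicture}
\caption{The network for three sources and two sinks. Solid edges have large capacity.\label{fig}}
\end{figure}

In the undirected network we use the duration $1/K$ on all paths. For $i<p$ the supply of $s_i$ follows $s_i,v_{i-1},v_i,s_{i+1},t$, and the supply of $s_p$ follows $s_p,v_{p-1},t$. The sinks $s'_i$ are served along the mirrored paths. The remaining unit follows $t',s_1',v_0',v_0,s_1,t$; if $p=0$ or $r=0$, it ends at $v_0=t$ or starts at $v_0'=t'$, respectively. All capacities are respected and every path has length $1$. Hence $T(N)\le1+1/K$.

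Now take an orientation with $T(\orN)<K$. Sending the supply of $s_i$ through $\{s_i,t\}$ alone takes time $K$, so $\{s_i,v_{i-1}\}$ points away from $s_i$. Likewise, $\{s_i',v_{i-1}'\}$ points towards $s_i'$. A simple directed $t'$-$t$-path then avoids all $s_i$ and $s_i'$, and has length $r+1+p=k-1$. The set $X$ of terminals in the left half has $b(X)=1$, $S^+\cap X=\{t'\}$ and $S^-\setminus X=\{t\}$. By~\eqref{eq:klinz}, $T(\orN)\ge k-1$. As $K\ge k$, this bound holds for all orientations, and the claim follows for large $K$. \qed
\end{proof}

The network has $2k-2$ nodes, so the time price for $n$ nodes is $\Theta(n)$.

\subsection{Price in Terms of the Number of Evacuees}

With a single sink, a large price requires supplies of very different sizes. In fact, one orientation makes the number of remaining evacuees decrease exponentially with time.

\begin{theorem}\label{thm:evac}
Let $N$ be an undirected network with a single sink, and let $c\ge2$ be an integer. In polynomial time one can find an orientation $\orN$ and a flow over time in it such that, for every integer $j\ge0$, all but $B/c^j$ units arrive by time $(c+j)\,T(N)$. For a suitable $c$ we have $T(\orN)=O(\log B/\log\log B)\cdot T(N)$. This order of growth is tight.
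\end{theorem}

\begin{proof}
Let $t$ be the sink and $T:=T(N)$. Take a minimum cost flow for the balances $b/(cT)$ and a certifying potential $\pi$. Give all paths the duration $cT$. This schedule meets $b$ and defines the orientation.

Let $m(\alpha)$ be the total supply of the sources with potential at most $\alpha$. If $\alpha+T\le\pi_t$, then~\eqref{eq:klinz} and Lemma~\ref{lem:window} give
\[
m(\alpha)\le T\cdot\frac{m(\alpha+T)}{cT}=\frac{m(\alpha+T)}{c}.
\]
Therefore $m(\pi_t-jT)\le B/c^j$. By~\eqref{eq:path}, the sources with potential above $\pi_t-jT$ use only paths shorter than $jT$. Their supplies arrive by time $(c+j)T$.

For $j=\lfloor\log_cB\rfloor+1$ the integer $m(\pi_t-jT)$ is zero, so everything has arrived. The choice $c=\Theta(\log B/\log\log B)$ gives the upper bound. For tightness, take the network of Theorem~\ref{thm:lower} with $k^-=1$ and $K=k$. It has $B\le k^{2k}$ and a price of at least $(k-1)/2$. \qed
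\end{proof}

Negating all balances and reversing all arcs does not change $T(\orN)$. So the bound on $T(\orN)$ also holds for networks with a single source.

\subsection{Price in Terms of Flow Value}

Now the time horizon is fixed and we maximize the flow value. As in~\cite{AGS}, we replace the balances by bounds on the rates of the terminals. We use one common duration for all terminals, and a submodular minimization decides which of them take part.

\begin{theorem}\label{thm:value}
Let $\mathrm{OPT}$ be the maximum value of a flow over time with integral horizon $T\ge1$ in an undirected network $N$. In polynomial time one can find an orientation and a flow over time in it with horizon $T$ and value at least $\mathrm{OPT}/(2\lceil\log_2T\rceil+1)$.
\end{theorem}

\begin{proof}
We define numbers $W(d)$ with $W(1)\ge\mathrm{OPT}$, and show that half of any decrease of $W$ under a doubling of $d$ can be realized in an orientation.

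\paragraph{Bounding the rates.}
For $d\ge1$ and $A\subseteq S$, let $F_d(A)$ be the maximum of $\sum_Px_P(T-\tau(P))$ over the path flows from $S^+\cap A$ to $S^-\cap A$ in which each terminal $v$ sends or receives a rate of at most $|b_v|/d$. This is a static minimum cost flow problem. Its dual is
\begin{equation}\label{eq:Fd}
F_d(A)=\min_{\pi\colon V(G)\to[0,T]}\Bigl(C(\pi)+\sum_{v\in A}\frac{|b_v|}{d}\,\alpha_v\Bigr),
\end{equation}
where $\alpha_v:=\pi_v$ for sources and $\alpha_v:=T-\pi_v$ for sinks. The minimum is attained by an integral $\pi$. Put
\[
W(d):=\min_{A\subseteq S}\Bigl(F_d(A)+\sum_{v\in S\setminus A}|b_v|\Bigr).
\]
Write $X_A:=(S^+\cap A)\cup(S^-\setminus A)$. Then $F_d(A)$ equals $o^T(X_A)$ in the network where each terminal $v$ is moved to the end of a new pendant edge of capacity $|b_v|/d$ and length $0$. So a minimizer of $W(d)$ can be found by submodular function minimization, in polynomial time~\cite{GLS}.

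To see that $W(1)\ge\mathrm{OPT}$, take a minimizer $A$ and an integral optimal $\pi$, and let $A':=\{v\in A:\alpha_v=0\}$. By~\eqref{eq:Fd} and~\eqref{eq:cut}, $W(1)\ge o^T(X_{A'})+\sum_{v\in S\setminus A'}|b_v|$. The right-hand side bounds the value of every flow over time, since each unit of flow either has both ends in $A'$ or has an end outside $A'$.

\paragraph{Realizing a decrease.}
Let $d\ge2$, let $A$ be a minimizer of $W(d)$, and let $x$ and $\pi$ be optimal solutions for $F_d(A)$, with $x$ acyclic. By complementary slackness, $\pi$ certifies $x$, and each $v\in A$ with $\alpha_v>0$ has rate exactly $|b_v|/d$. Moreover, $\alpha_v\le d$ for all $v\in A$. Otherwise, removing $v$ from $A$ and keeping $\pi$ would give a value below $W(d)$.

Use the durations $d_P:=\min\{d,T-\tau(P)\}$. This schedule respects the horizon and the balances, and uses no edge in both directions. By~\eqref{eq:path}, a path from $v$ to $w$ has $T-\tau(P)\ge\alpha_v+\alpha_w$, and so $d_P\ge(\alpha_v+\alpha_w)/2$. The value of the schedule is therefore at least
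\[
\frac12\sum_{v\in A}\frac{|b_v|}{d}\,\alpha_v\ \ge\ \frac{W(d/2)-W(d)}2 .
\]
The inequality follows by using $A$ and $\pi$ to bound $W(d/2)$ from above.

\paragraph{Choosing the best schedule.}
Let $L:=\lceil\log_2T\rceil$ and compute these schedules for $d=2,4,\dots,2^L$. Also take an optimal flow for $F_{2^L}(S)$ with the durations $T-\tau(P)\le2^L$. It respects the balances and has value $F_{2^L}(S)\ge W(2^L)$. Since
\[
\mathrm{OPT}\le W(1)=\sum_{i=1}^L\bigl(W(2^{i-1})-W(2^i)\bigr)+W(2^L),
\]
the best of the $L+1$ schedules has value at least $\mathrm{OPT}/(2L+1)$. \qed
\end{proof}

\section{Complexity Results}\label{sec:hard}

The algorithms of Theorems~\ref{thm:main} and~\ref{thm:evac} use only the undirected network as a lower bound. We now show that their guarantees are nevertheless optimal up to a constant factor.

\begin{theorem}\label{thm:hard}
Even with a single sink, it is NP-hard to approximate the quickest contraflow problem
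\begin{enumerate}
\item[(a)] within $n^{1-\eps}$, for every fixed $\eps>0$;
\item[(b)] within $\gamma\log B/\log\log B$, for some constant $\gamma>0$;
\item[(c)] within a factor below $(k-2)/5$, for every fixed number $k\ge8$ of terminals.
\end{enumerate}
\end{theorem}

\begin{proof}
We build a module in which a small flow has to pass a large one. In a YES-instance this takes almost no time, and in a NO-instance it takes one time unit. A chain of $M$ modules adds up the delays. Keeping flows apart by their sizes is a known device in hardness proofs for unsplittable and confluent flows~\cite{GKQ,GKRSY}.

\paragraph{Chaining modules.}
Fix an integer $M\ge1$. A \emph{module} is a connected undirected graph with $m$ edges, transit times, integral edge weights $w_e\ge0$, an entry $a$ and an exit $z$. It also has a set $R$ of further nodes with integral weights $\rho_r\ge1$. Edges of weight $0$ are \emph{narrow}, and the others are \emph{wide}.
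\begin{itemize}
\item The module is \emph{open} if some orientation contains both a directed $a$-$z$-path of length at most $1/M$ and a path flow for the capacities $w$ that sends the rate $\rho_r$ from each $r\in R$ to $z$ along paths of length at most $3$.
\item The module is \emph{blocked} if every orientation with a directed $a$-$z$-path of length below $1$ has the following property. There are $r\in R$ and a node set $Y$ with $r\in Y$ and $z\notin Y$ whose outgoing arcs have total weight at most $\rho_r/(2M)$.
\end{itemize}
Take $M$ copies of a module and identify the exit of each copy with the entry of the next. The first entry gets supply $1$, and the last exit is the only sink. Define
\[
A_1:=1,\qquad W_i:=2MmA_i,\qquad A_{i+1}:=A_i+W_i\,\rho(R).
\]
In copy $i$, each $r\in R$ gets supply $W_i\rho_r$ and each edge $e$ gets capacity $W_iw_e+A_i$. Thus $A_i$ is the total supply that precedes copy $i$. The chain has at most $Mm+1$ nodes, $M|R|+2$ terminals and total supply $B=(1+2Mm\rho(R))^M$.

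\begin{lemma}\label{lem:chain}
If the module is open, some orientation of the chain has $T(\orN)\le5$. If it is blocked, every orientation has $T(\orN)\ge M$.
\end{lemma}

\begin{proof}
In the open case, orient all copies as in the definition. Scale the path flow of copy $i$ by $W_i$ and continue its paths along the $a$-$z$-paths of the later copies. The first unit uses the $a$-$z$-paths of all copies. An edge $e$ of copy $i$ then carries a rate of at most $W_iw_e+A_i$, and all paths have length at most $4$. With duration $1$, all balances are met by time $5$.

In the blocked case, fix an orientation. If no copy has a directed $a$-$z$-path of length below $1$, the first unit needs time at least $M$. Otherwise some copy $i$ contains $r$ and $Y$ as in the definition. A simple path from $r$ to the sink stays in copy $i$ until it reaches the exit, so it uses an arc of this copy that leaves $Y$. These arcs have total capacity at most $W_i\rho_r/(2M)+mA_i\le W_i\rho_r/M$. By~\eqref{eq:ff} and~\eqref{eq:klinz} with $X=\{r\}$, we get $T(\orN)\ge M$. \qed
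\end{proof}

Both of our modules are built around a \emph{spine} from $a$ to $z$. The spine is a series of \emph{sections}. Each section consists of internally disjoint paths between its two ends, called \emph{tracks}. A track begins and ends with a narrow edge and alternates between narrow edges and \emph{switches}. A switch is an edge $\{p,p'\}$ of weight $1$ and length $0$, where $p$ comes first on the way from $a$ to $z$. A simple directed $a$-$z$-path in the spine follows one track in each section. It \emph{closes} the switches on these tracks, by which we mean that they cannot be passed from $p'$ to $p$. All other edges that touch the spine will have length $1$, so an $a$-$z$-path of length below $1$ stays in the spine.

\paragraph{A module from 3-SAT.}
The spine follows the classical reduction for paths with forbidden pairs~\cite{GMO}. It has one section for each clause, with one track of length $0$ for each literal of the clause. For each pair consisting of an occurrence of a variable and an occurrence of its negation, we create a node $r\in R$ with $\rho_r=1$. We put a new switch $\{p,p'\}$ on each of the two tracks, and add the edges $\{r,p'\}$ and $\{p,z\}$ of weight $1$ and length $1$ for both switches.

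\paragraph{YES-instance $\to$ open.}
Let the $a$-$z$-path follow the track of a true literal in each clause. It has length $0$ and closes at most one of the two switches of each $r$. Then $r$ uses its own path $r,p',p,z$ of length $2$ through the other switch.

\paragraph{NO-instance $\to$ blocked.}
An $a$-$z$-path of length below $1$ selects one literal from each clause. The formula is unsatisfiable, so two of the selected literals are complementary. Both switches $\{p_1,p_1'\}$ and $\{p_2,p_2'\}$ of the corresponding node $r$ are closed. Hence no wide arc leaves $Y=\{r,p_1',p_2'\}$.

\medskip
The module has polynomial size and does not depend on $M$, and Lemma~\ref{lem:chain} gives a gap of $M/5$. For $M=m^{\lceil2/\eps\rceil}$ the chain has polynomial encoding length, and $M/5>n^{1-\eps}$ for large $m$. This proves (a). For $M=m$ we have $\log B=O(M\log M)$, and so $M=\Omega(\log B/\log\log B)$. This proves (b).

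\paragraph{A module with one source.}
For (c), let $M:=k-2$ and $\delta:=1/(64M^5)$. An instance of \textsc{Label Cover} consists of a bipartite graph with edge set $F$, a set of labels, and a set of accepted label pairs for each edge. A labeling of the vertices satisfies an edge if it gives the edge an accepted pair. For every constant $\delta>0$ it is NP-hard to decide whether some labeling satisfies all edges or no labeling satisfies more than $\delta|F|$ of them~\cite{ALMSS,Raz}.

The spine has one section for each vertex $v$ and each label $\ell$. It consists of a \emph{main track} of length $0$ and a \emph{bypass}, which is a single narrow edge of length $\deg(v)/(2M|F|)$. We set $R=\{r\}$ and $\rho_r=|F|$. For each $f=\{v,v'\}\in F$ we add a node $n_f$ and an edge $\{r,n_f\}$ of weight $1$ and length $0$. For each accepted pair $(\ell,\ell')$ of $f$, we put a new switch $\{p_1,p_1'\}$ on the main track of $(v,\ell)$ and a new switch $\{p_2,p_2'\}$ on the main track of $(v',\ell')$. Three new edges of weight $1$ and length $1$ complete these switches to the \emph{route} $n_f,p_1',p_1,p_2',p_2,z$.

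\paragraph{YES-instance $\to$ open.}
Fix a labeling that satisfies all edges. The $a$-$z$-path takes the bypass of $(v,\ell)$ if $\ell$ is the label of $v$, and the main track otherwise. Its length is $1/M$. For each $f$, the route of the assigned label pair has no closed switch. We send rate $1$ from $r$ through $n_f$ along this route, which has length $3$.

\paragraph{NO-instance $\to$ blocked.}
Take an orientation with an $a$-$z$-path of length below $1$. Let $L_v$ be the set of labels $\ell$ for which the path takes the bypass of $(v,\ell)$. Then
\[
\sum_{\{v,v'\}\in F}\bigl(|L_v|+|L_{v'}|\bigr)=\sum_v\deg(v)\,|L_v|<2M|F| .
\]
So at most $|F|/(4M)$ edges have $|L_v|+|L_{v'}|\ge8M^2$. Call $f=\{v,v'\}$ \emph{covered} if $L_v\times L_{v'}$ contains an accepted pair. Label each vertex with nonempty $L_v$ independently and uniformly from $L_v$. A covered edge with $|L_v|+|L_{v'}|<8M^2$ is satisfied with probability at least $1/(16M^4)$. There are thus at most $16M^4\delta|F|=|F|/(4M)$ such edges, and at most $|F|/(2M)$ covered edges in total.

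Let $Y$ be the set of nodes that can be reached from $r$ along wide arcs without using an edge $\{r,n_f\}$ with $f$ covered. A simple path of wide edges from $r$ to $z$ consists of an edge $\{r,n_f\}$ and a route of $f$. If $f$ is not covered, each of its routes has a closed switch. Hence $z\notin Y$, and the arcs leaving $Y$ have total weight at most $|F|/(2M)$.

\medskip
The chain has $M+2=k$ terminals, so Lemma~\ref{lem:chain} proves (c). To make the data integral, multiply all transit times and balances by $2M|F|$. This multiplies every $T(\orN)$ by the same factor. \qed
\end{proof}

The supplies in part (a) are exponentially large. By Theorem~\ref{thm:evac}, this cannot be avoided with a single sink unless $P=NP$.

\paragraph{\textbf{Balancing Capacities.}}
We return to a fixed horizon $T\ge T(N)$ and to the fixed point of~\cite{AGS}. Assign a capacity $c_v\in[0,\infty]$ to each terminal. Let $x$ be a path flow that maximizes $\sum_Px_P(T-\tau(P))$, subject to each terminal $v$ sending or receiving a rate of at most $c_v$, and that uses no edge in both directions. This is a temporally repeated maximum flow over time. Let $a_v$ be the sum of $x_P(T-\tau(P))$ over the paths that start or end at $v$. We call $(c,x)$ \emph{$\kappa$-balanced} if every terminal satisfies
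\[
a_v\le\kappa|b_v|,\qquad\text{and}\qquad a_v\ge|b_v|/\kappa\ \text{ if }c_v<\infty .
\]
Lemma~1 of~\cite{AGS} states that a $1$-balanced pair exists. It is the only step of their factor-$3$ theorem that is not efficient. They ask whether their function, or some other one, has an efficiently computable approximate fixed point that yields a nearly balanced pair. The next theorem applies to every such function.

\begin{theorem}\label{thm:ppad}
Computing a $2$-balanced pair is PPAD-hard, even with a single sink and a constant time horizon.
\end{theorem}

\begin{proof}
We reduce from \textsc{Pure-Circuit}, which is PPAD-complete~\cite{DFHM}. The task is to assign values from $\{0,1,\bot\}$ to the nodes of a circuit that may have cycles, where each node is the output of exactly one gate. A NOR gate has two inputs. It must output $0$ if one input is $1$, and it must output $1$ if both inputs are $0$. A PURIFY gate has one input and two outputs. At least one output must differ from $\bot$, and both must equal the input if the input differs from $\bot$.

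We use a single kind of gate, with one or two input wires and two output wires. Each wire leaves one gate and enters at most one gate. The rules are as follows.
\begin{enumerate}
\item[(G1)] If some input is $1$, both outputs are $0$.
\item[(G2)] If all inputs are $0$, both outputs are $1$.
\item[(G3)] At least one output differs from $\bot$.
\end{enumerate}
One such gate implements NOR, and two one-input gates in series implement PURIFY. A node that is read several times is copied by a tree of PURIFY gates. It therefore suffices to satisfy (G1)--(G3) in a circuit with $m$ gates.

\paragraph{The network.}
The nodes lie on four levels. Level $0$ contains a source $r$ with supply $1000m$ and, for each gate $g$, a source $s_g$ with supply $60$. Level $1$ contains nodes $i_\omega$ and $j_\omega$ for each wire $\omega$. Level $2$ contains a node $h_g$ for each gate. Level $3$ consists of the sink $t$, with demand $1060m$. The horizon is $T=1200$. Every edge has a \emph{gain}, and an edge between levels $\ell\le\ell'$ has transit time $400(\ell'-\ell)$ minus its gain. Let $\gamma_\omega:=3$ if $\omega$ is the first output of its gate, and $\gamma_\omega:=2$ if it is the second. The edges are the following.
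\begin{center}
\begin{tabular}{l@{\quad}c@{\quad}c@{\qquad}l@{\quad}c@{\quad}c}
\toprule
Edge & Gain & Capacity & Edge & Gain & Capacity\\
\midrule
$\{r,t\}$ & $1$ & $3000m$ & $\{r,i_\omega\}$ and $\{i_\omega,j_\omega\}$ & $0$ & $3$\\
$\{s_g,t\}$ & $2$ & $120$ & $\{i_\omega,t\}$ & $120$ & $1$\\
$\{s_g,h_g\}$ & $5$ & $3$ & $\{j_\omega,h_g\}$, $\omega$ output of $g$ & $\gamma_\omega$ & $1$\\
$\{h_g,t\}$ & $0$ & $2$ & $\{s_g,j_\omega\}$, $\omega$ input of $g$ & $5$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
The direct edges from the sources to $t$ show that $T(N)\le T$. A source-sink path that ever moves to a lower level has length at least $5\cdot280>T$, so an optimal flow does not use it. For every other path, $T-\tau(P)$ is its total gain. Thus $x$ maximizes the total gain among the static flows that obey $c$ and never move to a lower level. By flow conservation, no such flow saturates an edge of capacity $3$.

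Let $(c,x)$ be $2$-balanced. The edges $\{r,t\}$ and $\{s_g,t\}$ are not saturated, as otherwise their sources would send more than twice their supplies. The edge $\{r,t\}$ does carry flow. If it did not, we would have $a_r\le2m\cdot123<500m$ and $a_t\le246m+120m<530m$. Then $c_r=c_t=\infty$, and adding flow on $\{r,t\}$ would increase the gain. Each $c_{s_g}$ is finite, because otherwise moving flow from $\{r,t\}$ to $\{s_g,t\}$ would increase the gain. Hence $30\le a_{s_g}\le120$ for all gates.

\paragraph{Reading off the values.}
For a wire $\omega$ that leaves the gate $g$, let $\xi_\omega$ be the flow on $\{j_\omega,h_g\}$, and let $\sigma_\omega$ be the flow that enters $j_\omega$ directly from level $0$. The net flow from $i_\omega$ to $j_\omega$ is $\xi_\omega-\sigma_\omega$. We give $\omega$ the value $1$ if $\xi_\omega=0$, the value $0$ if $\xi_\omega=1$, and the value $\bot$ otherwise.

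We use two small changes of the flow that enters $h_g$. Both keep the rates of the sources fixed. Gains and losses are stated per unit of flow.
\begin{itemize}
\item If $\xi_\omega<1$, we can \emph{raise} $\omega$ by moving flow from $\{r,t\}$ to the path $r,i_\omega,j_\omega,h_g$. This gains $\gamma_\omega-1$.
\item If $\xi_\omega>0$, we can \emph{lower} $\omega$ by decreasing the net flow along $i_\omega,j_\omega,h_g$. If $\{r,i_\omega\}$ carries flow, we move the same amount from this edge to $\{r,t\}$. Otherwise $\{i_\omega,t\}$ carries $\sigma_\omega-\xi_\omega<1$, and we add the amount there. The loss is at most $\gamma_\omega-1$.
\end{itemize}

\paragraph{Rule (G1).}
Let $\omega$ be an input of $g$ with $\xi_\omega=0$. Then $s_g$ sends the rate $\sigma_\omega$ along $s_g,j_\omega,i_\omega,t$, which has gain $125$. Since $a_{s_g}\le120$, we have $\sigma_\omega<1$. Suppose that $s_g,h_g,t$ carries flow. Moving some of it to $s_g,j_\omega,i_\omega,t$ gains $120$. If $\{i_\omega,t\}$ is saturated, then $\{r,i_\omega\}$ carries $1-\sigma_\omega>0$, and we make room by moving flow from $r,i_\omega,t$ to $\{r,t\}$ at a loss of $119$. Either way the total gain increases, a contradiction. So $h_g$ receives flow only from the two output wires of $g$. If one of them had $\xi<1$, then $\{h_g,t\}$ would have spare capacity, and raising the wire would increase the gain. Hence both outputs have value $0$.

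\paragraph{Rule (G2).}
Let all inputs $\omega$ of $g$ have $\xi_\omega=1$. Then $\xi_\omega-\sigma_\omega\ge0$, so no path goes from $j_\omega$ to $i_\omega$. The paths from $s_g$ other than $\{s_g,t\}$ therefore contribute at most $2\cdot8+2\cdot5<30$ to $a_{s_g}$, and so $\{s_g,t\}$ carries flow. Suppose that an output of $g$ has $\xi>0$. We lower it at a loss of at most $2$, and move the same amount from $\{s_g,t\}$ to $\{s_g,h_g\}$, which gains $3$. This is a contradiction, so both outputs have value $1$.

\paragraph{Rule (G3).}
If both outputs of $g$ had value $\bot$, we could raise the first and lower the second by the same amount. This would gain at least $2-1>0$.

\medskip
Thus every $2$-balanced pair yields a solution of the circuit. \qed
\end{proof}

\end{document}
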